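# Von Neumann Entropy from the Truncated Conformal Space, with Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated conformal space approach has been used to compute low Rényi entropies of perturbed conformal field theories, at the price of many descendant correlators and with no bound on the truncation error. We extend it to the von Neumann entropy and all integer Rényi entropies, and we prove that it converges. The entropies come from the singular values of one matrix, which is linear in the state. For diagonal minimal models this matrix is fixed by Ward identities and one-point functions. Convergence follows from a continuity bound for the vacuum-subtracted entropy that holds in the continuum. It covers every perturbation of scaling dimension below one at any coupling, including excited states and quenches. For the $E_8$ model the error of the von Neumann entropy at cutoff $\Lambda$ is $O(\Lambda^{-a})$ for every $a<11/8$. For massive free fermions the same holds for every $a<1/2$.

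## I. Introduction

The entanglement entropy of an interval in a massive one-dimensional field theory crosses over from a logarithm to a constant as the interval grows. Few nonperturbative methods can follow this crossover directly in the continuum.

Pálmai [1] proposed to use the truncated conformal space approach (TCSA) [2]. An eigenstate of the massive theory is expanded in conformal states, and its second Rényi entropy becomes a fourfold sum of descendant four-point functions. The cost of these functions limited the calculation to 30 states for free fermions and 18 for the $E_8$ model. The von Neumann entropy and time evolution were left open.

Murciano, Calabrese and Konik [3] later evaluated the replica correlators of the free boson in closed form and followed low Rényi entropies after sine-Gordon quenches. Emonts and Kukuljan [4] reached the von Neumann entropy for truncations built on a free field basis, by splitting the free modes between two subintervals. To our knowledge there is no such construction around an interacting conformal field theory (CFT), and no convergence proof for any of these methods.

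Convergence is a real issue. The entropy is ultraviolet divergent, so the constants in the usual continuity bounds [5, 6] diverge too. Convergence of the state does not by itself imply convergence of its entropy.

We obtain three results.

1. The vacuum-subtracted von Neumann entropy of any truncated state has a continuum limit. A finite matrix gives this limit, and the integer Rényi entropies, with an error that is exponentially small in a regulator parameter.
2. These entropies are continuous in the state, with bounds that contain no ultraviolet regulator.
3. The TCSA entropies converge with explicit powers of the cutoff.

Several ingredients are borrowed. We factorize the Hilbert space with small boundaries at the entangling points, following [7–9]; primary excited states appear in this form in [10]. The energy bound uses the multiple-reflection method of constructive field theory [11, 12]. Estimate (E4) below is a variant of known bounds on the entropy in terms of its spectrum [13, 14]. The results are analytic, and we report no numerical data.

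Section II establishes the first two results. Section III constructs the matrix and proves convergence in the cutoff. Section IV treats the two Ising deformations of [1], and Section V concludes. Four estimates used along the way are proved in the appendices.

## II. Entanglement entropy in the continuum

We consider a unitary CFT with $c=\bar c$, a discrete spectrum, a unique vacuum $\Omega$ and at least one conformal boundary condition. We assume the sewing axioms for surfaces with boundaries [15, 16]. That is, amplitudes are trace class, they are independent of how the surface is cut (up to the Weyl anomaly), and a reflected surface gives the adjoint amplitude.

Space is a circle of length $2\pi$, and $H=L_0+\bar L_0$. The projector onto $H\le\Lambda$ is $P_\Lambda$ and its range is $\mathcal H_\Lambda$, with $\Lambda\ge2$. The subsystem is $A=(0,r)$ with $r=2\pi d$. Let $\kappa$ be the smaller of 1 and the lowest nonzero scaling dimension.

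Constants $C$, and those implied by $\lesssim$, may depend on the CFT, the boundary conditions, the Rényi index and $d$. They are uniform for $d$ in compact subsets of $(0,1)$. In this section they never depend on the state or on a cutoff.

### A. Holes and Schmidt matrices

Let $O_i$ be orthonormal local operators of dimensions $\Delta_i$. The *insertion* of a state $v=\sum_i c_i|O_i\rangle$ with radius $R$ is the operator $\sum_i c_iR^{\Delta_i}O_i$. The content of any disc of radius $R$ is such an insertion. Enlarging the radius to $R'$ multiplies $v$ by $(R/R')^H$.

In the radial coordinate $z$ the time slice is the unit circle. A *hole* at $x$ is a disc of radius $\epsilon$ that contains $e^{ix}$, meets the unit circle orthogonally and carries a conformal boundary condition. We normalize its identity component to one. Its state at radius $4\epsilon$ has bounded norm, so at any radius $R\ge4\epsilon$ the hole is the insertion

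$$\Omega+O\big((\epsilon/R)^{\kappa}\big).\tag{1}$$

Holes cut the time slice into segments. Each segment carries a boundary CFT Hilbert space, with Virasoro generators $\mathcal L_m$. The path integral over $|z|<1$, with a state $\psi$ at the origin, is a vector $X_\psi$ in the tensor product of these spaces. It is linear in $\psi$, and

$$\langle X_\chi,X_\psi\rangle=\langle\chi|\text{holes}|\psi\rangle .$$

With two holes $X_\psi$ is a matrix, the Schmidt matrix. Suppose the holes are at $x,y$, with radii $\epsilon,\epsilon'$ and boundary entropies $\log g,\log g'$. The surface between them is an annulus of circumference $2\pi$ and width

$$W=\log\frac{4\sin^2\frac{x-y}{2}}{\epsilon\epsilon'}+O\Big(\frac{\epsilon+\epsilon'}{|x-y|}\Big).\tag{2}$$

The vacuum density matrix is proportional to $q^{\mathcal L_0}$, where $q=e^{-2\pi^2/W}$. Its entropy is [7, 8]

$$S_0(x,y)=\tfrac c6W+\log(gg')+O(We^{-\kappa W}).\tag{3}$$

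Let $S(X)$ denote the entanglement entropy of $X/\|X\|$. For two equal holes at the ends of $A$, so that $\epsilon\asymp e^{-W/2}$, define

$$\mathcal S_W(\psi)=S(X_\psi)-S(X_\Omega),\qquad F_{n,W}(\psi)=\frac{\mathrm{Tr}(X_\psi^\dagger X_\psi)^n}{\mathrm{Tr}(X_\Omega^\dagger X_\Omega)^n}\tag{4}$$

for integers $n\ge2$. We also set

$$\gamma_n=\frac c{12}\Big(1-\frac1{n^2}\Big),$$

so that the branch-point twist field $\mathcal T$ has dimension $n\gamma_n$.

We need four estimates.

**(E1) Energy bound.** Take a fixed number $k$ of points on the time slice, at mutual distances at least $2\tau$, with $\tau\le\pi/2k$. For insertions $v_j$ of radius $\tau/2$ at these points,

$$\|e^{-\tau H}v_1\cdots v_k\,e^{-\tau H}\|\lesssim\prod_j\|v_j\|\tag{5}$$

uniformly in $\tau$. The same holds on $\mathcal H^{\otimes n}$ for two insertions at the branch points of the $n$-sheeted surface.

Taking $\tau\asymp1/\Lambda$ and using (1), we find for two holes at the ends of $A$ and small $\Lambda\epsilon$ that

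$$\|X_\psi\|^2=\big[1+O((\Lambda\epsilon)^\kappa)\big]\|\psi\|^2,\qquad\psi\in\mathcal H_\Lambda.\tag{6}$$

**(E2) Trace norm.** Consider a surface with holes that is symmetric under time reflection, and slit it along some of its segments. Let $\rho[v]$ be its amplitude when a state $v$ is inserted on one further symmetric circle that avoids the slits. Then

$$\|\rho[v]\|_1\le\|v\|\sup_{\|v'\|=1}|\mathrm{Tr}\,\rho[v']|.\tag{7}$$

**(E3) Tails.** Take two holes at a distance of order one, with radii much smaller than $1/\Lambda$, and a unit vector $\psi\in\mathcal H_\Lambda$. On either tensor factor,

$$\|1_{\mathcal L_0>N}X_\psi\|^2\lesssim e^{C(W+\Lambda)-N/(CW)},\qquad \langle X_\psi,\mathcal L_0X_\psi\rangle\lesssim W\big(W+\langle\psi|H|\psi\rangle\big).\tag{8}$$

For $\psi=\Omega$ this holds for any pair of holes with $W\ge1$.

**(E4) Entropy.** Let $s=(s_1\ge s_2\ge\dots)$ be normalized Schmidt coefficients, and put $m(s)^2=1+\sum_is_i^2\log^2i$. Then

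$$|S(s)-S(s')|\lesssim\|s-s'\|\,\big(m(s)+m(s')\big).\tag{9}$$

A segment has at most $e^{C\sqrt N}$ states with $\mathcal L_0\le N$, for $N\ge1$. A state on one segment satisfies $m^2\lesssim1+\langle\mathcal L_0\rangle$.

We use (9) together with Mirsky's inequalities [17]. These bound $\|s-s'\|$ by the distance between the state vectors, and $\|s-s'\|^2\le\sum_i|s_i^2-s_i'^2|$ by the trace distance between the density matrices.

### B. Removing the holes

**Result 1.** *For a unit vector $\psi\in\mathcal H_\Lambda$, the quantities (4) have limits $\mathcal S(\psi)$ and $F_n(\psi)$ as $W\to\infty$. The limits do not depend on the boundary condition. For $W\ge6\log\Lambda+C$,*

$$|\mathcal S_W-\mathcal S|\lesssim\Lambda We^{-\kappa W/12},\qquad |F_{n,W}-F_n|\lesssim\Lambda^{2n\gamma_n}\big(\Lambda e^{-W/2}\big)^{\kappa/n}.\tag{10}$$

*Restricting both indices of $X_\psi$ to $\mathcal L_0\le CW(W+\Lambda)$ adds an error $O(e^{-W})$.*

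We begin with the Rényi case. On the $n$-sheeted surface, gaps between dimensions are divided by $n$. Up to a factor that cancels in (4), a hole is therefore the insertion

$$R^{-n\gamma_n}\big[\,|\mathcal T\rangle+O((\epsilon/R)^{\kappa/n})\big].$$

Applying (E1) with $R\asymp1/\Lambda$ gives the second bound in (10), with

$$F_n(\psi)=\frac{\langle\psi^{\otimes n}|\mathcal T(0)\tilde{\mathcal T}(r)|\psi^{\otimes n}\rangle}{\langle\mathcal T(0)\tilde{\mathcal T}(r)\rangle}\lesssim\Lambda^{2n\gamma_n}\|\psi\|^{2n}.\tag{11}$$

The Rényi entropy of $\psi$ exceeds that of the vacuum by $(1-n)^{-1}\log F_n$. For $n=2$ this is the quantity computed in [1].

For the von Neumann entropy we avoid continuation in $n$. We show instead, by strong subadditivity, that the hole at 0 can be traded for a hole at a nearby point. Put

$$x_1=\epsilon^{2/3},\qquad x_2=\epsilon^{1/3},\qquad\eta=(\Lambda x_2)^\kappa,\qquad N=CW(W+\Lambda).$$

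The condition on $W$ makes $\eta$ small. Place five holes at $-x_2,0,x_1,x_2,r$, with any radii between $\epsilon^3$ and $\epsilon$ and any fixed boundary conditions. Let $\Psi$ be the normalized five-segment state built from $\psi$. Write $S(x,y)$ for the entropy of $\psi$ when only the holes at $x$ and $y$ are present.

*Step 1: the other holes have little effect.* Choose two of the holes, and let $U$ be one of the arcs between them. Apply (E1) with $\tau=x_1/2$. It shows that the supremum in (7) is bounded when the circle has radius $x_1/4$ and surrounds a hole inside the complementary arc.

By (1) and (7), removing that hole changes the density matrix of $U$ by $O((\epsilon/x_1)^\kappa)=O(\eta)$ in trace norm. Remove all such holes. Then pass to the complementary arc, which has the same Schmidt coefficients, and remove the holes inside $U$ in the same way.

The Schmidt coefficients of $\Psi$ across $U$ are thus within $O(\sqrt\eta)$ of those of the two-hole state. When $U$ is a single segment, the density matrices themselves differ by $O(\eta)$.

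*Step 2: short intervals see the vacuum.* Suppose neither chosen hole is at $r$, and let $l\le2x_2$ be their distance. Surround both by a circle of radius $4l$, and apply (E2) to the surface inside it. The supremum in (7) is bounded, by (1) and scale invariance.

The outside supplies the functional $v\mapsto\langle\psi|v|\psi\rangle$. It equals one on $\Omega$, and by (E1) it has bounded norm at a radius of order $1/\Lambda$. At radius $4l$ it is therefore $\langle\Omega|+O((\Lambda l)^\kappa)$. The same is true with $\Omega$ in place of $\psi$. Hence the two-hole density matrices of $\psi$ and $\Omega$ differ by $O(\eta)$.

*Step 3: reduction to finite dimension.* By Steps 1 and 2 and (E3), each segment of $\Psi$ has weight $O(\eta)$ at $\mathcal L_0>N$. Project all five segments onto $\mathcal L_0\le N$ and normalize. The resulting state $\Psi'$ is within $O(\sqrt\eta)$ of $\Psi$.

Every Schmidt vector of $\Psi'$ has $m\lesssim\sqrt N$, because its rank is at most $e^{C\sqrt N}$. By (E3) and (E4), the same bound holds for the two-hole states of $\psi$ on long intervals and of $\Omega$ on short ones. So by (9), up to an error $O(\sqrt{\eta N})$, the entropy of an arc in $\Psi'$ equals $S(x,r)$ if the arc ends at $r$, and $S_0(x,y)$ otherwise.

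*Step 4: entropy inequalities.* Label the segments $(-x_2,0)$, $(0,x_1)$, $(x_1,x_2)$, $(x_2,r)$ by $1,2,3,4$. Strong subadditivity and weak monotonicity [18] give, for the finite-dimensional state $\Psi'$,

$$S_{1}-S_{12}\le S_{234}-S_{34}\le S_{23}-S_{3}.$$

Up to $O(\sqrt{\eta N})$, this reads

$$S_0(-x_2,0)-S_0(-x_2,x_1)\le S(0,r)-S(x_1,r)\le S_0(0,x_2)-S_0(x_1,x_2).\tag{12}$$

Let the subscripts 0 and 1 refer to the holes at $0$ and $x_1$. By (2) and (3), both outer members of (12) equal

$$\frac c6\log\frac{\epsilon_1}{\epsilon_0}+\log\frac{g_0}{g_1}+O\big(\epsilon^{1/3}+W\epsilon^{2\kappa/3}\big).$$

So does $S_0(0,r)-S_0(x_1,r)$. These errors are smaller than $\sqrt{\eta N}$, and therefore

$$S(0,r)-S_0(0,r)=S(x_1,r)-S_0(x_1,r)+O(\sqrt{\eta N}).\tag{13}$$

The entropies on the right do not involve the hole at 0. Changing its radius within $[\epsilon^3,\epsilon]$, or its boundary condition, thus changes the left side by at most

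$$O(\sqrt{\eta N})=O(\Lambda We^{-\kappa W/12}).$$

The same argument applies to the hole at $r$. This bounds $|\mathcal S_{W'}-\mathcal S_W|$ for $W\le W'\le2W$. Summing over successive doublings of $W$ proves the existence of the limit and the first bound in (10).

It remains to truncate the matrix. By (8), the restriction to $\mathcal L_0\le CW(W+\Lambda)$ changes $X_\psi$ by $O(e^{-C'(W+\Lambda)})$ in Hilbert–Schmidt norm, where $C'$ can be made as large as we like. For $\mathcal S_W$ the claim follows from (9). For $F_{n,W}$ it follows because the Hilbert–Schmidt norm dominates the Schatten $2n$-norm, and the denominator in (4) is at least $e^{-O(W)}$. This proves Result 1.

### C. Continuity in the state

**Result 2.** *Let $\psi,\phi\in\mathcal H_\Lambda$ be unit vectors with mean energies at most $E$, and let $\|\psi-\phi\|\le\delta\le2$. Then*

$$|\mathcal S(\psi)-\mathcal S(\phi)|\lesssim\delta\sqrt{\ell(\ell+E)},\qquad\ell=\log\frac{2\Lambda}{\delta}.\tag{14}$$

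*For every unit vector of finite mean energy the limit*

$$\mathcal S(\psi)=\lim_{\Lambda\to\infty}\mathcal S\big(P_\Lambda\psi/\|P_\Lambda\psi\|\big)\tag{15}$$

*exists. Inequality (14) holds for all such vectors with $\ell=\log[(E+4)/\delta]$.*

*The function $F_n^{1/2n}$ is a seminorm. For every $\gamma>\gamma_n$ it satisfies*

$$F_n(\psi)^{1/2n}\le C_\gamma\|(1+H)^\gamma\psi\|,\tag{16}$$

*so it extends continuously to the domain of $H^\gamma$.*

To prove (14), take $W=C\ell$, with $C$ so large that the first error in (10) is $O(\delta)$. By (6), the normalized Schmidt matrices of $\psi$ and $\phi$ differ by $O(\delta)$. By (8) and (E4), both have $m^2\lesssim W(W+E)$. Now apply (9).

For a general $\psi$, consider its normalized projections at the cutoffs $\Lambda_k=4^k(E+4)^2/\delta^2$. They have mean energy at most $E$ and lie within $O(2^{-k}\delta)$ of $\psi$. By (14), the entropy varies between $\Lambda_k$ and $\Lambda_{k+1}$ by at most

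$$O\Big(2^{-k}\delta\sqrt{(\ell+k)(\ell+k+E)}\Big).$$

Summing over $k$ proves (15). Comparing the projections of $\psi$ and $\phi$ at $\Lambda_0$ then gives the general inequality.

Finally, $F_{n,W}^{1/2n}$ is a multiple of the Schatten $2n$-norm of $X_\psi$, so its limit is a seminorm. Let $\Pi_M$ project onto $M\le1+H<2M$, for $M=1,2,4,\dots$ By (11) and the triangle inequality,

$$F_n(\psi)^{1/2n}\lesssim\sum_MM^{\gamma_n}\|\Pi_M\psi\|,\tag{17}$$

which implies (16).

## III. Truncated conformal space approach

The perturbed Hamiltonian is

$$H_\lambda=H+\lambda V,\qquad V=\int_0^{2\pi}\Phi(x)\,dx,$$

where $\Phi$ is a Hermitian scalar primary of full scaling dimension $\Delta$. The TCSA diagonalizes $P_\Lambda H_\lambda P_\Lambda$ on $\mathcal H_\Lambda$ and returns a unit eigenvector $\psi_\Lambda$. From now on constants may also depend on $\lambda$ and on the level considered.

### A. Computing the Schmidt matrix

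Centre the interval at $z=1$ and define

$$w(z)=\log\frac{z-e^{-i\pi d}}{1-e^{-i\pi d}z},\qquad f(z)=i\exp\Big[-\frac{i\pi}W\big(w(z)-w(0)\big)\Big].$$

The map $w$ takes the unit disc to the strip $0<\mathrm{Im}\,w<\pi$. It sends $A$ to the real axis and the origin to $i\pi(1-d)$. We choose the holes to be the regions $|\mathrm{Re}\,w|>W/2$.

The map $f$ takes the remaining rectangle to a half-annulus in the upper half-plane, with $f(0)=i$. Radial quantization there gives

$$X_\psi\propto q^{d\mathcal L_0/2}\;O(f\circ\psi)\;q^{(1-d)\mathcal L_0/2},\tag{18}$$

with a prefactor independent of $\psi$. Here $O(\chi)$ is the bulk field of the state $\chi$, placed at $i$ and acting on the boundary Hilbert space. The state $f\circ\psi$ is the conformal transform of $\psi$, a finite sum given by the rule of [19].

The Ward identity reads

$$[\mathcal L_m,O(\chi)]=\sum_{k\ge-1}\binom{m+1}{k+1}\Big(i^{m-k}O(L_k\chi)+(-i)^{m-k}O(\bar L_k\chi)\Big),\tag{19}$$

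and the sum is finite.

In a diagonal minimal model we can choose the Cardy boundary condition of the identity [20]. Its Hilbert space is the vacuum module alone. Moving the generators through $O$ with (19) then reduces every entry of (18), in finitely many steps, to one-point functions $\langle0|O(\chi)|0\rangle$.

After the Möbius map to the disc, these one-point functions are overlaps with the boundary state

$$\sum_j(\mathsf S_{0j}/\mathsf S_{00})^{1/2}|j\rangle\!\rangle,$$

where $\mathsf S$ is the modular matrix. For the Ising model this state is $|1\rangle\!\rangle+|\varepsilon\rangle\!\rangle+2^{1/4}|\sigma\rangle\!\rangle$. No four-point function is needed.

The method is to build (18) for $\psi_\Lambda$ in an orthonormal basis with $\mathcal L_0\le CW(W+\Lambda)$, and to compute its singular values. These give $\mathcal S$ and the $F_n$ together.

By Result 1 and (E4), a fixed state is treated to accuracy $\delta$ with a matrix of dimension polynomial in $1/\delta$. With $W=C\log\Lambda$ the dimension is $e^{O(\sqrt{\Lambda\log\Lambda})}$, and a large enough $C$ puts the error below any prescribed power of $1/\Lambda$.

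### B. Convergence in the cutoff

We write $\Lambda^{-a+0}$ for a bound that holds with every exponent greater than $-a$.

**Result 3.** *Let $0<\Delta<1$ and let $\lambda$ be real. Let $\psi$ be a nondegenerate unit eigenvector of $H_\lambda$, and let $\psi_\Lambda$ be the corresponding TCSA eigenvector. Then*

$$|\mathcal S(\psi_\Lambda)-\mathcal S(\psi)|\lesssim\Lambda^{\Delta-3/2+0}+\Lambda^{2\Delta-2+0}.\tag{20}$$

*If $\gamma_n<3/2-\Delta$, which is true for all $n$ when $c\le6$, then also*

$$|F_n(\psi_\Lambda)-F_n(\psi)|\lesssim\Lambda^{\gamma_n+\Delta-3/2+0}+\Lambda^{2\Delta-2+0}.\tag{21}$$

The proof starts from the bound

$$\|\Pi_MV\Pi_{M'}\|\lesssim M^{\Delta-1/2}M'^{1/2},\qquad M\ge M'.\tag{22}$$

If $M/M'$ is bounded, this is (E1) with a single insertion. Otherwise put $t=1/M$ and $\Phi(x,t)=e^{tH}\Phi(x)e^{-tH}$. We claim that for $j=0,1$,

$$\|\Pi_{M'}\,\partial_t^j\Phi(x,t)\,\Phi(y,0)\,\Pi_{M'}\|\lesssim(|x-y|+t)^{-2\Delta-j}+M'^{2\Delta+j}.$$

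For $|x-y|\le8t$, apply (E1) to one disc of radius $16t$ that contains both fields. For $|x-y|>8t$, apply it to two discs, with $\tau$ the smaller of $|x-y|/2$ and a fixed multiple of $1/M'$. In both cases scaling gives the norms of the insertions, and the claim follows.

After integration over $x$ and $y$, the right side is $O(M^{2\Delta})$ for $j=0$ and $O(M'M^{2\Delta})$ for $j=1$. Differentiating $Ve^{-tH}V=e^{-tH}V(t)V$ with respect to $t$ therefore gives

$$\|\Pi_{M'}VHe^{-tH}V\Pi_{M'}\|\lesssim M'M^{2\Delta}.$$

Since $\Pi_M\lesssim tHe^{-tH}$, this proves (22).

Write $\|\chi\|_{\pm}=\|(1+H)^{\pm1/2}\chi\|$. By (22), the blocks of $(1+H)^{-1/2}V(1+H)^{-1/2}$ have norms $O(\max(M,M')^{\Delta-1})$. These are summable, so this operator is compact. Three standard consequences follow:

- $H_\lambda$ is defined as a quadratic form and has discrete spectrum.
- For a suitable constant $b$, the form $H_\lambda+b$ is comparable to $1+H$.
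- The TCSA eigenvalues converge, by the min–max principle.

In particular $\|\psi\|_+$ is finite. Let $E_*$ be the eigenvalue of $\psi$. Insert (22) into $(H-E_*)\psi=-\lambda V\psi$ and use Cauchy–Schwarz on the sum over shells. The result is

$$\|\Pi_M\psi\|\lesssim M^{\Delta-3/2+0}.\tag{23}$$

Projecting the same equation onto $\mathcal H_\Lambda$ gives

$$(P_\Lambda H_\lambda P_\Lambda-E_*)P_\Lambda\psi=-\lambda P_\Lambda V(1-P_\Lambda)\psi.$$

By (22) and (23), the right side has $\|\cdot\|_-$ norm $O(\Lambda^{2\Delta-2+0})$.

For large $\Lambda$, all TCSA eigenvalues but one stay a fixed distance from $E_*$. On the complement of $\psi_\Lambda$, the operator on the left thus has an inverse that is uniformly bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$. This bounds the part of $P_\Lambda\psi$ orthogonal to $\psi_\Lambda$. Normalization adds only the squares of this error and of $\|(1-P_\Lambda)\psi\|$. With a suitable phase,

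$$\|\psi_\Lambda-P_\Lambda\psi\|_+\lesssim\Lambda^{2\Delta-2+0}.\tag{24}$$

By (23) and (24), the mean energies of the $\psi_\Lambda$ are bounded, and $\|\psi_\Lambda-\psi\|$ is bounded by the right side of (20). Result 2 now gives (20). Inserting (23) and (24) into (17), applied to $\psi_\Lambda-\psi$, gives (21). This proves Result 3.

### C. Quenches

Let $\Delta<1$, and let the initial state have finite mean energy. It could, for example, be the ground state at another coupling. Evolve its normalized projection with $P_\Lambda H_\lambda P_\Lambda$.

The spaces $\mathcal H_\Lambda$ exhaust a form core of $H_\lambda$, so the truncated resolvents converge strongly. The evolved state therefore converges in norm to the exact one, uniformly on bounded time intervals. Its mean of $H$ stays bounded, because $H_\lambda+b$ is conserved and comparable to $1+H$. By Result 2, the TCSA von Neumann entropy converges uniformly on bounded time intervals.

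## IV. Deformations of the critical Ising model

Here $c=1/2$, so $\gamma_2=1/32$ and $\gamma_n<1/24$ for every $n$.

### A. Massive free fermions

The energy operator has $\Delta=1$, which lies outside Result 3. We treat the ground state directly, in the sector of $1$ and $\varepsilon$ used in [1].

The Hamiltonian is a sum over momenta $k=\frac12,\frac32,\dots$ of commuting terms

$$H_k=k(n_k+\bar n_k)+\mu(B_k+B_k^\dagger),$$

where $\mu$ is the mass and $B_k^\dagger$ creates a pair with momenta $\pm k$. With $\omega_k=\sqrt{k^2+\mu^2}$, the term $H_k$ has ground energy $k-\omega_k$ and gap $\omega_k$. Its ground state contains the pair with probability

$$p_k=\tfrac12(1-k/\omega_k)\le\mu^2/4k^2.$$

The exact ground state $\psi$ is the product of these states.

Pair terms with $k>\Lambda/2$ vanish after truncation, so we drop them. Call the resulting Hamiltonian $H'$, with ground state $\psi'$ and energy $E'$. Its gap is at least $1/2$, and $\|\psi-\psi'\|^2\lesssim1/\Lambda$. The inequality $\pm\mu(B_k+B_k^\dagger)\le\frac k2(n_k+\bar n_k)+\mu^2/k$ gives

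$$\tfrac12H-C\log\Lambda\le H'-E'\le\tfrac32H+C\log\Lambda.\tag{25}$$

In the state $\psi'$, the conformal energy is a sum $Y$ of independent variables, equal to $2k$ with probability $p_k$ and to zero otherwise. Its mean is $O(\log\Lambda)$. Markov's inequality gives $\mathrm{Prob}(Y>y)\lesssim\log\Lambda/(1+y)$ for $y\ge0$, and hence

$$\mathbb E[Y1_{Y>\Lambda}]\le\sum_{k\le\Lambda/2}2kp_k\,\mathrm{Prob}(Y>\Lambda-2k)\lesssim\frac{\log^2\Lambda}\Lambda.\tag{26}$$

Use $P_\Lambda\psi'$ as a trial state. Since $H'-E'$ annihilates $\psi'$, its quadratic form takes the same value on $P_\Lambda\psi'$ and on $(1-P_\Lambda)\psi'$. By (25) and (26), this value is $O(\log^2\Lambda/\Lambda)$.

The TCSA ground state has an energy no larger than that of the trial state. The gap of $H'$ and the lower bound in (25) then give

$$\|\psi_\Lambda-\psi\|\lesssim\Lambda^{-1/2}\log\Lambda,\qquad\langle\psi_\Lambda|H|\psi_\Lambda\rangle\lesssim\log\Lambda.$$

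The normalized projections of $\psi$ obey the same two bounds. Applying (14) at successive doublings of the cutoff shows that the limit (15) exists, although $\psi$ has infinite mean conformal energy. Together with (17), we obtain

$$|\mathcal S(\psi_\Lambda)-\mathcal S(\psi)|\lesssim\Lambda^{-1/2+0},\qquad|F_n(\psi_\Lambda)-F_n(\psi)|\lesssim\Lambda^{\gamma_n-1/2+0}.\tag{27}$$

### B. Longitudinal field

The magnetization has $\Delta=1/8$, so Result 3 applies to the $E_8$ model at every volume and field strength. For each nondegenerate level,

$$|\mathcal S(\psi_\Lambda)-\mathcal S(\psi)|\lesssim\Lambda^{-11/8+0},\qquad|F_2(\psi_\Lambda)-F_2(\psi)|\lesssim\Lambda^{-43/32+0}.\tag{28}$$

All higher $F_n$ converge at least as fast as $\Lambda^{-4/3}$.

In this model the perturbation mixes all three conformal towers, so the replica method needs every type of four-point function [1]. In (18) the three towers simply contribute three terms to one matrix.

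## V. Conclusions

We have extended the method of [1] from the second Rényi entropy to the von Neumann entropy and all integer Rényi entropies. The construction needs no free field basis. For diagonal minimal models it needs no four-point functions either. Assuming the sewing axioms, we proved that it converges for all perturbations with $\Delta<1$ and for the ground state of massive free fermions. The continuity bounds (14) and (16) make no reference to the perturbation, so they also apply to other approximations of a state in the conformal Hilbert space.

The results have several limitations.

- We have not evaluated the constants, and we do not claim that the exponents are optimal. The free-fermion data of [1] were extrapolated with an error $\Lambda^{-1}$, which is faster than (27).
- The bounds on $F_n$ carry over to the Rényi entropy itself when the limiting $F_n$ is nonzero. We have not proved that it always is.
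- The entropy $\mathcal S$ is defined with the boundary regulator. We proved that it is independent of the boundary condition, but have not identified it with a lattice scaling limit.

Noninteger Rényi indices, negativity and interacting perturbations with $\Delta\ge1$ remain open.

## Appendix A: The energy bound

We prove (E1). Let $G$ be the amplitude of the cylinder of height $2\tau$ that contains the insertions. It equals the operator in (5) times the Casimir factor $e^{c\tau/6}\ge1$. Enclose each insertion in a square cell of side $2\tau$.

For every positive integer $p$,

$$\|G\|^{2p}\le\mathrm{Tr}(G^\dagger G)^p.$$

The right side is the amplitude of a torus of size $2\pi\times4p\tau$. Cut this torus in the other direction. It consists of $k$ columns $D_j$, each made of $2p$ alternately reflected copies of the $j$th cell, separated by empty strips. The widths $l_j$ of the strips add up to $l=2\pi-2k\tau\ge\pi$.

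Let $\hat H$ be the Hamiltonian of this channel. Hölder's inequality with exponents $l/l_j$ gives

$$\mathrm{Tr}(G^\dagger G)^p=\mathrm{Tr}\prod_jD_je^{-l_j\hat H}\le\mathrm{Tr}\,e^{-l\hat H}\prod_j\|D_j\|.$$

By modular invariance, $(\mathrm{Tr}\,e^{-l\hat H})^{1/2p}$ tends to $e^{\pi c\tau/3l}$ as $p\to\infty$. This is bounded.

Next, $\|D_j\|^2\le\mathrm{Tr}\,D_j^\dagger D_j$, which is the amplitude of a torus of size $4\tau\times4p\tau$. Cut it into rows again. Let $G_j$ be the row made of the $j$th cell and its mirror image. Then

$$\mathrm{Tr}\,D_j^\dagger D_j=\mathrm{Tr}(G_j^\dagger G_j)^p\le(\mathrm{Tr}\,G_j^\dagger G_j)^p.$$

The last trace is the amplitude of a square torus of side $4\tau$ with four insertions of radius $\tau/2$. It does not depend on $\tau$, by scale invariance. It is at most $C\|v_j\|^4$, because the four discs are disjoint. Taking the $2p$th root and letting $p\to\infty$ proves (5).

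On the $n$-sheeted surface, each cell is replaced by its $n$-fold cover branched at the centre. Every gluing of cells above joins a side to the same side of a mirror copy. Each edge of a row or column therefore consists of $n$ separate circles, and all the operators act on $n$ copies of the ordinary Hilbert space. Permutations of the sheets are unitary and can be absorbed into the $D_j$. The proof is otherwise unchanged, with $c$ replaced by $nc$.

## Appendix B: The trace norm bound

We prove (E2). Let $v_i$ be an orthonormal basis of $\mathcal H$, and let $Q$ be a bounded operator on the slit segments. The functional $v\mapsto\mathrm{Tr}(Q\rho[v])$ has squared norm

$$\sum_i|\mathrm{Tr}(Q\rho[v_i])|^2=\mathrm{Tr}\big[(Q\otimes\bar Q)\mathcal R\big],\qquad\mathcal R=\sum_i\rho[v_i]\otimes\overline{\rho[v_i]}.$$

By sewing, $\mathcal R$ is a positive multiple of the amplitude of the surface glued to its mirror copy along the insertion circle.

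The glued surface is again symmetric under time reflection. Its time-zero slice divides it into two halves and contains both copies of the slits. Hence $\mathcal R$ is a partial trace of $|\Xi\rangle\langle\Xi|$, where $\Xi$ is the amplitude of the lower half. In particular $\mathcal R\ge0$, so

$$\sum_i|\mathrm{Tr}(Q\rho[v_i])|^2\le\|Q\|^2\,\mathrm{Tr}\,\mathcal R=\|Q\|^2\sum_i|\mathrm{Tr}\,\rho[v_i]|^2.$$

Taking the supremum over $\|Q\|\le1$ gives (7).

## Appendix C: Tails of the entanglement spectrum

We first prove (E3). Put $K=(2\pi^2/W)\mathcal L_0$ and fix $\theta=\frac12\min(d,1-d)$. Work in the strip coordinate $w$ of Section III A, adapted to the two holes.

Up to bounded factors, $\|e^{\theta K/2}X_\psi\|^2$ is a ratio of two amplitudes. The numerator is an annulus of circumference $2\pi(1-\theta)$, with $\psi$ and its adjoint inserted at two distinct points on $\mathrm{Re}\,w=0$. The denominator is the original annulus partition function, which is bounded below.

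Choose a fixed $\tau_0$ so large that the image of the disc $|z|\le e^{-\tau_0}$ and its reflection are disjoint on the shortened annulus and lie in $|\mathrm{Re}\,w|<1$. These discs carry the state $e^{\tau_0H}\psi$ and its adjoint.

Now cut the annulus at $\mathrm{Re}\,w=\pm1$. The middle piece has a fixed shape, so its norm is $O(\|e^{\tau_0H}\psi\|^2)$. The outer pieces are boundary states propagated over lengths at most $W$, so their norms are at most $e^{CW}$. Thus

$$\|e^{\theta K/2}X_\psi\|^2\lesssim e^{CW}\|e^{\tau_0H}\psi\|^2.\tag{C1}$$

Markov's inequality gives the first bound in (8).

For the second bound, note that $J:\psi\mapsto X_\psi/2$ is a contraction on $\mathcal H_\Lambda$, by (6). Hansen's inequality [21] states that $J^\dagger h(T)J\le h(J^\dagger TJ)$ for a contraction $J$, a positive operator $T$ and an operator monotone function $h\ge0$. Apply it with $h(t)=\log(1+t)$ to bounded truncations of $T=e^{\theta K}$, and use (C1). On $\mathcal H_\Lambda$ this gives

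$$\theta J^\dagger KJ\le\log\big(1+Ce^{CW}e^{2\tau_0H}\big)\lesssim W+H,$$

which is the claim.

In the closed channel the annulus partition function gives $\mathrm{Tr}\,e^{-t\mathcal L_0}\le e^{C/t}$ for bounded $t$. Applied to $q^{\mathcal L_0/2}$, this proves (8) for the vacuum with any pair of holes. With $t=N^{-1/2}$ it proves the state count in (E4).

Let $h_i$ be the eigenvalues of $\mathcal L_0$ in increasing order. The count says that $\log^2i\lesssim1+h_i$. Ky Fan's principle [17] gives $\sum_is_i^2h_i\le\langle\mathcal L_0\rangle$. Hence $m^2\lesssim1+\langle\mathcal L_0\rangle$.

It remains to prove (9). On $[0,1]$, the derivative of $x^2\log x^2$ is bounded in modulus by the increasing function $u(x)=4x(1-\log x)$. Therefore

$$|S(s)-S(s')|\le\sum_i|s_i-s_i'|\,\big(u(s_i)+u(s_i')\big).$$

If $s_i\ge i^{-2}$, then $u(s_i)\le4s_i(1+2\log i)$. Otherwise $u(s_i)\le u(i^{-2})$, which is square summable. So $\sum_iu(s_i)^2\lesssim m(s)^2$, and Cauchy–Schwarz gives (9).
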